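\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremint}{Theorem}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\sV}{\mathsf V}
\newcommand{\sU}{\mathsf U}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sB}{\mathsf B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The smallest Lie groupoid with the octonionic Hopf leaves]{The smallest Lie groupoid with the octonionic Hopf leaves has dimension $30$}
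\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nahari and Strobl realized the singular octonionic Hopf leaf decomposition $\cL_{OH}$ of $\OO^2$ by a Lie groupoid of dimension $32$. They proved that this dimension is minimal once the module of generating vector fields is fixed. We determine the minimum when only the leaves are prescribed: it is $30$. Every singular foliation with these leaves needs at least $14$ generators near the origin. The bound is attained by a Lie algebroid of rank $14$ with polynomial structure functions, which integrates to a Hausdorff real analytic Lie groupoid.

We also show that every smooth module singular Riemannian foliation is linearized on normal slices by the exponential map. It follows that no smooth singular foliation with leaves $\cL_{OH}$ is a module singular Riemannian foliation, for any metric and even up to Hausdorff Morita equivalence. This was known for real analytic foliations and the Euclidean metric.
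\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fibers of the complex and quaternionic Hopf maps are orbits of compact groups of isometries. Those of the octonionic Hopf map $S^{15}\to S^8$ are not \cite{GWZ86}, and one is led to generate them by a Lie groupoid instead. The space $\OO^2\cong\R^{16}$ is the union of the octonionic lines
\[
l_m=\{(x,mx)\colon x\in\OO\}\quad(m\in\OO),\qquad l_\infty=\{(0,y)\colon y\in\OO\}.
\]

\begin{deff}
The leaves of the \emph{singular octonionic Hopf leaf decomposition} $\cL_{OH}$ are the origin and the $7$-spheres in which the octonionic lines meet the spheres centered at the origin.
\end{deff}

Following \cite{AS09}, a \emph{singular foliation} is a locally finitely generated involutive module of compactly supported vector fields. Many different modules have the same leaves.

Nahari and Strobl \cite{NS24} constructed a Lie groupoid $\cG\Rightarrow\OO^2$ of dimension $32$ with orbits $\cL_{OH}$. Its Lie algebroid has rank $16$ and polynomial structure functions, and it induces the module $\cF_{OH}$ of all vector fields tangent to the leaves. They proved that $16$ and $32$ are minimal among Lie algebroids and Lie groupoids inducing $\cF_{OH}$. At the beginning of their Section~6 they announce minimality among all Lie groupoids with orbits $\cL_{OH}$. Their argument, however, counts the generators of $\cF_{OH}$, and so does not apply to its submodules.

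Recent work of de Melo, dos Santos and Struchiner \cite{MSS26} extends the finite generation of $\cF_{OH}$ to all infinitesimally closed singular Riemannian foliations. It also implies that no Hausdorff Lie groupoid with orbits $\cL_{OH}$ is proper at the origin. We know of no earlier Lie groupoid of dimension below $32$ with these orbits.

Our main results determine the minimal dimension. The first is a bound that depends only on the leaves.

\begin{theoremint}\label{lower}
A singular foliation with leaf decomposition $\cL_{OH}$ cannot be generated by fewer than $14$ vector fields on any neighborhood of the origin. Hence every Lie algebroid over $\OO^2$ with these leaves has rank at least $14$, and every Lie groupoid with these orbits, Hausdorff or not, has dimension at least $30$.
\end{theoremint}

\begin{theoremint}\label{upper}
There is a Hausdorff real analytic Lie groupoid $\cK\Rightarrow\OO^2$ of dimension $30$ whose orbits are the leaves of $\cL_{OH}$. Its Lie algebroid is a trivial bundle of rank $14$ with polynomial anchor and polynomial structure functions.
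\end{theoremint}

So the minimal rank is $14$ in the smooth, real analytic and polynomial settings alike. The minimality theorem of \cite{NS24} for the module $\cF_{OH}$ is unaffected, but its extension to the leaf decomposition is false.

Theorem~\ref{lower} rests on the fact that $S^{15}$ has only eight independent vector fields. Ornea, Parton, Piccinni and Vuletescu \cite{OPPV13} used the same fact to show that a vector field tangent to the Hopf fibers must vanish somewhere. For Theorem~\ref{upper} we need a complement of rank $7$ to the vertical bundle which is \emph{constant along the leaves}, so that it can serve as a bundle of isotropy groups. It is given by
\[
U_m=\{(\alpha,\,m\alpha\overline m)\colon \alpha\in\operatorname{Im}\OO\}.
\]
We prove by homotopy theory that the sum of the two bundles is trivial, and then that it has a polynomial frame on $\OO^2\setminus\{0\}$.

Our second subject is a notion introduced in \cite{NS22}.

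\begin{deff}
A singular foliation $\cF$ on a Riemannian manifold $(M,g)$ is a \emph{module singular Riemannian foliation} (module SRF) if $\cL_Zg\in\Omega^1(M)\odot g_\flat(\cF)$ for all $Z\in\cF$.
\end{deff}

The leaves of a module SRF form a singular Riemannian foliation in the sense of Molino \cite{M88}. The following problem was raised in \cite{NS22,NS24}.

\medskip\noindent\textbf{Question:} If the leaves of a singular foliation on $(M,g)$ form a singular Riemannian foliation in Molino's sense, are they the leaves of some module SRF?

\medskip
In \cite{NS24}, $\cL_{OH}$ is shown to be a counterexample for real analytic modules. The proof uses Taylor series and does not exclude smooth generators that are flat at the origin. We settle the smooth case by means of a structure theorem.

\begin{theoremint}\label{linear}
Let $(M,g,\cF)$ be a smooth module SRF, let $q\in M$, and let $\nu\subset T_qM$ be the normal space to the leaf through $q$. On a small ball in $\nu$, the pullback of $\cF$ by $\exp_q$ is the module generated by the linear vector fields of a Lie subalgebra $\mathfrak k\subset\mathfrak{so}(\nu)$.
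\end{theoremint}

\begin{theoremint}\label{counter}
Let $\cF_0$ be a smooth singular foliation on $\OO^2$ with leaf decomposition $\cL_{OH}$. Then $\cF_0$ is not Hausdorff Morita equivalent to the singular foliation of any module SRF. In particular, it is not a module SRF for any Riemannian metric on $\OO^2$.
\end{theoremint}

The paper is organized as follows. \emph{Section~\ref{bundles}} introduces the vector bundles we use. In \emph{Section~\ref{frames}} we prove Theorem~\ref{lower} and obtain the polynomial frame. \emph{Section~\ref{groupoid}} contains the construction of $\cK$ and of its Lie algebroid. \emph{Section~\ref{srf}}, which does not use Sections~\ref{frames} and~\ref{groupoid}, proves Theorems~\ref{linear} and~\ref{counter}.

\section{The octonionic Hopf fibration and its vector bundles}\label{bundles}

\subsection{The vertical bundle}

We recall the description of the leaves by a Clifford system \cite{OPPV13,R14}. For $z=(x,y)\in\OO^2$ and $c=(t,a)\in\R\oplus\OO=\R^9$, put
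\[
h(z)=(|x|^2-|y|^2,\,2y\overline x),\qquad P_c(z)=(tx+\overline ay,\,ax-ty).
\]
The leaves of $\cL_{OH}$ are the fibers of $h$, and $h$ restricts to the Hopf map $\pi\colon S^{15}\to S^8=\OO\cup\{\infty\}$. The operator $P_c$ is symmetric, $P_c^2=|c|^2$, and $\la P_cz,z\ra=\la c,h(z)\ra$. Thus $h$ is a submersion on $\OO^2\setminus\{0\}$, and the tangent space $V_z$ to the leaf through $z\ne0$ satisfies
\begin{equation}\label{normal}
V_z^\perp=\{P_cz\colon c\in\R^9\},\qquad |P_cz|=|c|\,|z|.
\end{equation}
We write $V$ for the resulting bundle of rank $7$, and also for its restriction to $S^{15}$.

Let $H\to S^8$ be the bundle whose fiber at $m$ is $l_m$, and let $H^\perp$ be its orthogonal complement in $S^8\times\OO^2$. The octonionic line through $z$ is $V_z\oplus\R z$. Together with \eqref{normal}, this gives the following isomorphisms over $S^{15}$, where $\R^k$ denotes a trivial bundle:
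\begin{equation}\label{three}
\pi^*H\cong V\oplus\R,\qquad \pi^*H^\perp\oplus\R\cong\R^9,\qquad TS^{15}\cong V\oplus\pi^*H^\perp .
\end{equation}

\subsection{A bundle of rank seven on $S^8$}

For $a\in\OO$, let $C_a$ be the endomorphism $\alpha\mapsto a\alpha\overline a$ of $\operatorname{Im}\OO$. It satisfies $C_a^T=C_{\overline a}$ and $C_{\overline a}C_a=|a|^4$.

\begin{deff}\label{defU}
For $z=(x,y)\neq0$, let $U_z\subset(\operatorname{Im}\OO)^2=\R^{14}$ be the image of
\[
\frac1{|x|^4+|y|^4}\begin{pmatrix}|x|^4&C_{x\overline y}\\ C_{y\overline x}&|y|^4\end{pmatrix}.
\]
\end{deff}

This matrix is a symmetric idempotent of trace $7$, and it depends only on the octonionic line through $z$. So the spaces $U_z$ are the fibers of a bundle $U\to S^8$ of rank $7$. On $l_m$ with $m\neq\infty$ the fiber is the space $U_m$ of the Introduction.

\begin{lemma}\label{twice}
The stable class of $U$ in $\pi_7(\SO)$ is twice that of $H$.
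\end{lemma}

\begin{proof}
Trivialize both bundles by projecting to the first component over $|m|\le1$, and to the second over $|m|\ge1$. The clutching function of $H$ is the left multiplication $L_m$. That of $U\oplus\R$ is $L_mR_{\overline m}$, where $R$ denotes right multiplication on $\OO$. If $\kappa$ is octonionic conjugation, then $R_{\overline m}=\kappa L_m\kappa^{-1}$. Since $\kappa\oplus(-1)$ lies in the connected group $\SO(9)$, the maps $m\mapsto R_{\overline m}$ and $m\mapsto L_m$ are homotopic in $\SO(9)$.
\end{proof}

\subsection{Results from homotopy theory}

Let $W\to S^{15}$ be a vector bundle of rank $k<n$. We denote by $[W]_n\in\pi_{14}(\SO(n))$ the clutching class of $W\oplus\R^{n-k}$. It does not depend on an orientation, because this bundle has an orientation reversing automorphism. Clutching classes add under direct sums of total rank at most $n$. We use three classical results.

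\begin{enumerate}
\item[(T1)] The sphere $S^{15}$ does not have nine pointwise independent vector fields \cite{A62}.
\item[(T2)] $\pi_{14}(\SO(14))\cong\Z_4$ and $\pi_{14}(\SO(15))\cong\Z_2$ \cite{K60}.
\item[(T3)] For a pointed space $Y$ and $\alpha,\alpha'\in\pi_8(Y)$,
\[
(\alpha+\alpha')\circ\pi=\alpha\circ\pi+\alpha'\circ\pi\pm[\alpha,\alpha'].
\]
Here the sign is fixed and $[\cdot,\cdot]$ is the Whitehead product, which is bi-additive \cite{H55}, \cite[Ch.~XI, \S8]{W78}.
\end{enumerate}

\section{Generators and frames}\label{frames}

\subsection{The lower bound}

\begin{lemma}\label{generator}
The class $[V]_{15}$ is the clutching class of $TS^{15}$, and it is not in the image of $\pi_{14}(\SO(6))$. The class $[V]_{14}$ generates $\pi_{14}(\SO(14))$.
\end{lemma}

\begin{proof}
By \eqref{three}, the class of $TS^{15}$ is $[V]_{15}+[\pi^*H^\perp]_{15}$, and the second term is zero. If this class came from $\SO(6)$, then $TS^{15}$ would have a trivial summand of rank $9$, contradicting (T1). In particular $[V]_{14}\in\Z_4$ has nonzero image in $\Z_2$, so it is a generator.
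\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{lower}]
Suppose that $N\le13$ vector fields generate the foliation near the origin. Restrict them to a small sphere, which we identify with $S^{15}$ by a dilation. They define a surjective bundle map $\R^N\to V$, whose kernel $W$ has rank at most $6$. Then $[V]_{15}=-[W]_{15}$ lies in the image of $\pi_{14}(\SO(6))$, contradicting Lemma~\ref{generator}.

A Lie algebroid is trivial near the origin, and the anchor maps a local frame to a set of generators. Finally, a Lie groupoid of dimension $d$ over $\OO^2$ has a Lie algebroid of rank $d-16$.
\end{proof}

\subsection{A continuous frame}

\begin{prop}\label{trivial}
The bundle $V\oplus\pi^*U$ over $S^{15}$ is trivial.
\end{prop}

\begin{proof}
For $\alpha\in\pi_8(B\SO(14))$ put
\[
Q(\alpha)=\alpha\circ\pi\in\pi_{15}(B\SO(14))=\pi_{14}(\SO(14)).
\]
Let $\beta$ be the class of $H\oplus\R^6$. The group $\pi_8(B\SO(14))$ is stable. Hence $H^\perp\oplus\R^6$ has class $-\beta$, and $U\oplus\R^7$ has class $2\beta$ by Lemma~\ref{twice}. Using \eqref{three} we obtain
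\[
Q(\beta)=[V]_{14},\qquad Q(-\beta)=0,\qquad Q(2\beta)=[\pi^*U]_{14}.
\]
By (T3), $b(\alpha,\alpha')=Q(\alpha+\alpha')-Q(\alpha)-Q(\alpha')$ is bi-additive. Therefore
\[
b(\beta,\beta)=-b(\beta,-\beta)=Q(\beta),\qquad Q(2\beta)=2Q(\beta)+b(\beta,\beta)=3Q(\beta).
\]
The clutching class of $V\oplus\pi^*U$ is thus $4Q(\beta)$, which vanishes by (T2).
\end{proof}

\subsection{A polynomial frame}

Approximating a frame on $S^{15}$ by polynomials gives no control near the origin. We therefore work on $X=\RP^{15}$ to prove the following statement.

\begin{prop}\label{poly}
There is a polynomial map $\Theta\colon\OO^2\to\operatorname{Hom}(\R^{14},\OO^2\oplus\R^{14})$ with $\Theta(0)=0$ such that, for every $z\neq0$, $\Theta(z)$ is an isomorphism onto $V_z\oplus U_z$.
\end{prop}

Let $L\subset X\times\OO^2$ be the tautological line bundle, and write $jL$ for the sum of $j$ copies. The subspaces $V_z$, $V_z\oplus\R z$ and $U_z$ depend only on $[z]\in X$. They define subbundles $\sV$, $\sH$ and $\sU$ of trivial bundles over $X$. Put
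\[
\sE=(L\otimes\sV)\oplus\sU,\qquad X'=\RP^{14}\subset X .
\]

\begin{lemma}\label{skeleton}
The restriction of $\sE$ to $X'$ is trivial.
\end{lemma}

\begin{proof}
By \eqref{normal}, $\sV^\perp\cong9L$. Hence in $KO(X)$ we have $\sV=16-9L$ and $\sH=16-8L$. Lemma~\ref{twice} gives $\sU=2\sH-9=23-16L$. Since $L^2=1$,
\[
\sE=(16L-9)+(23-16L)=14 .
\]
A stably trivial bundle of rank $15$ over a complex of dimension $14$ is trivial. So $\sE|_{X'}\oplus\R$ is trivial, and $\sE|_{X'}\cong f^*TS^{14}$ for some map $f\colon X'\to S^{14}$.

As $X'$ is nonorientable, Hopf's theorem says that $f$ is determined up to homotopy by its degree modulo $2$. Fix $e\in S^{14}$, and let $r_z\in\mathrm O(15)$ be the reflection in $z^\perp$. The map $[z]\mapsto r_z(e)$ has odd degree, since $-e$ is a regular value with the single preimage $[e]$. So $f$ is homotopic to this map or to a constant. Both lift to the orthonormal frame bundle $\mathrm O(15)$ of $S^{14}$, and therefore $f^*TS^{14}$ is trivial.
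\end{proof}

Write $\R^{14}=\R^{11}\oplus\R^3$ and let $\epsilon=\operatorname{diag}(1_{11},-1_3)$.

\begin{lemma}\label{equivariant}
The element of order two in $\pi_{14}(\SO(14))$ is represented by a map $\gamma\colon S^{14}\to\SO(14)$ with $\gamma(-z)=\epsilon\gamma(z)\epsilon$.
\end{lemma}

\begin{proof}
Write points of $S^{14}$ as $z=(a,w,s)\in\C\oplus\C^5\oplus\R^3$. On the subset $|w|^2+|s|^2+t^2<\frac14$ of $S^{14}\times[-1,1]$ define
\[
\psi(z,t)=\Bigl(\frac{\overline a}{|a|}\,w,\ t,\ s\Bigr)\in\C^5\oplus\R\oplus\R^3=\R^{14}.
\]
Then $\psi(-z,t)=\epsilon\psi(z,t)$. Let $e=(0,1)$ be the pole of the unit sphere of $\R^{14}\oplus\R$. Choose a smooth $\mathrm O(14)$-equivariant map $\R^{14}\to S^{14}$ that equals $e$ outside the ball of radius $\frac13$ and has $0$ as the only, and regular, preimage of $-e$. Compose $\psi$ with this map and extend by $e$. We obtain a smooth map
\[
\phi\colon S^{14}\times[-1,1]\to S^{14},\qquad \phi(-z,t)=(\epsilon\oplus1)\,\phi(z,t).
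\]
It equals $e$ for $t=\pm1$ and for $a=0$, so it defines a class in $\pi_{15}(S^{14})\cong\Z_2$.

The preimage of $-e$ is the circle $\{w=s=t=0\}$. The framing of this circle by the coordinates $(w,t,s)$ extends over a hemisphere, and so is null-bordant. The framing induced by $\phi$ differs from it by the loop $a\mapsto\overline a\cdot1_5\in\mathrm U(5)\subset\SO(14)$. This loop is nontrivial in $\pi_1(\SO(14))$ because $5$ is odd. By the Pontryagin construction, $\phi$ represents the generator $\eta$ of $\pi_{15}(S^{14})$.

Let $\gamma(z)\in\SO(T_eS^{14})=\SO(14)$ be parallel transport around the loop $\phi(z,\cdot)$. Since $\epsilon\oplus1$ is an isometry fixing $e$, we have $\gamma(-z)=\epsilon\gamma(z)\epsilon$. The class of $\gamma$ is $\pm\partial\eta$, where $\partial$ is the boundary map in the exact sequence
\[
\pi_{15}(S^{14})\xrightarrow{\ \partial\ }\pi_{14}(\SO(14))\longrightarrow\pi_{14}(\SO(15)).
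\]
By (T2) the second map is not injective. Hence $\partial\eta$ is the element of order two.
\end{proof}

\begin{lemma}\label{twist}
There is a vector bundle $\sB\to X$ of rank $11$ with
\[
\sE\cong\sB\oplus\R^3\qquad\text{and}\qquad\sB\oplus3L\cong\R^{11}\oplus3L .
\]
\end{lemma}

\begin{proof}
The space $X$ is obtained by attaching a disc $D^{15}$ to $X'$ along the double cover $S^{14}\to X'$. For $\sigma\in\{1,\epsilon\}$ consider the bundle
\[
F_\sigma=(S^{14}\times\R^{14})\big/\bigl((z,v)\sim(-z,\sigma v)\bigr)
\]
over $X'$. Given $\zeta\colon S^{14}\to\SO(14)$, attach $D^{15}\times\R^{14}$ to $F_\sigma$ by $(z,v)\mapsto[z,\zeta(z)v]$. The result is a bundle $F_\sigma(\zeta)$ over $X$, whose isomorphism class depends only on the homotopy class $[\zeta]$. Note that $F_\epsilon(1)\cong\R^{11}\oplus3L$.

By Lemma~\ref{skeleton}, $\sE\cong F_1(\zeta)$ for some $\zeta$. This is the pullback, under the collapse $X\to X/X'=S^{15}$, of the bundle with clutching function $\zeta$. The composite $S^{15}\to X\to X/X'$ has degree $\pm2$. The pullback of $\sE$ to $S^{15}$ is $V\oplus\pi^*U$, so Proposition~\ref{trivial} gives $2[\zeta]=0$.

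By Lemma~\ref{generator}, every class in $\pi_{14}(\SO(14))$ comes from $\SO(7)$. We may therefore assume that $\zeta$ takes values in $\SO(11)\times\{1_3\}$. Then $F_1(\zeta)=\sB\oplus\R^3$ and $F_\epsilon(\zeta)=\sB\oplus3L$ with the same bundle $\sB$.

It remains to show that $F_\epsilon(\zeta)\cong F_\epsilon(1)$. This is clear if $[\zeta]=0$. Otherwise $[\zeta]$ is the element of order two, and $[\gamma\zeta]=0$ for the map $\gamma$ of Lemma~\ref{equivariant}. The equivariance of $\gamma$ says that $[z,v]\mapsto[z,\gamma(z)v]$ is an automorphism of $F_\epsilon$. Hence $F_\epsilon(\zeta)\cong F_\epsilon(\gamma\zeta)\cong F_\epsilon(1)$.
\end{proof}

We now pass from continuous to polynomial maps by the standard approximation argument of real algebraic geometry \cite[Ch.~12]{BCR98}. A \emph{regular function} on $X$ is a quotient of two homogeneous polynomials of equal degree, where the denominator has no zero on $\OO^2\setminus\{0\}$. By the Stone--Weierstrass theorem, regular functions are uniformly dense in $C^0(X)$.

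A subbundle of a trivial bundle over $X$ is \emph{algebraic} if its orthogonal projector has regular entries. The bundles $L$, $\sV$ and $\sU$ are algebraic, by \eqref{normal} and Definition~\ref{defU}. So are their sums and tensor products.

For algebraic bundles we write $\sB_1\rightsquigarrow\sB_2$ if there is a polynomial matrix on $\OO^2$ which, at each $z\ne0$, maps $(\sB_1)_{[z]}$ isomorphically onto $(\sB_2)_{[z]}$. This relation is transitive and compatible with direct sums.

\begin{lemma}\label{approx}
Let $\sB_1,\sB_2$ be algebraic bundles over $X$.
\begin{enumerate}
\item[(i)] If $\sB_1\cong\sB_2$ as topological bundles, then $\sB_1\rightsquigarrow\sB_2$.
\item[(ii)] $\sB_1\rightsquigarrow L\otimes\sB_1$ and $L\otimes\sB_1\rightsquigarrow\sB_1$.
\item[(iii)] If $\sB_1\cong\sB\oplus\R^3$, then $\sB$ is isomorphic to an algebraic bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
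Let $\Pi_i$ be the projector onto $\sB_i$.

(i) Extend an isomorphism by zero on $\sB_1^\perp$, and approximate the resulting matrix by a regular one $T$. For a close enough approximation, $\Pi_2T$ restricts to an isomorphism $\sB_1\to\sB_2$. Multiply it by a common denominator.

(ii) Use the maps $v\mapsto z\otimes v$ and $z'\otimes v\mapsto\la z,z'\ra v$.

(iii) Approximate the inclusion $\R^3\to\sB_1$ by a regular matrix $T$, and put $s=\Pi_1T$. For a close enough approximation, $s$ is homotopic to the inclusion through injective bundle maps. The orthogonal complement of its image in $\sB_1$ is then isomorphic to $\sB$. It has the regular projector $\Pi_1-s(s^Ts)^{-1}s^T$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{poly}]
By Lemma~\ref{approx}(iii), the bundle $\sB$ of Lemma~\ref{twist} can be taken algebraic. Applying parts (ii) and (i) alternately, we get
\[
\R^{14}\rightsquigarrow\R^{11}\oplus3L\rightsquigarrow\sB\oplus3L\rightsquigarrow\sB\oplus\R^3\rightsquigarrow\sE\rightsquigarrow\sV\oplus\sU .
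\]
Let $\Theta$ be $|z|^2$ times the composite of these five matrices.
\end{proof}

\section{The Lie groupoid and its Lie algebroid}\label{groupoid}

\subsection{The Lie groupoid}

Over $M^\circ=\OO^2\setminus\{0\}$ consider
\[
\cK^\circ=\{(z',u,z)\colon z,z'\in M^\circ,\ h(z')=h(z),\ u\in U_z\},
\]
with source $z$, target $z'$ and product
\[
(z'',u',z')\cdot(z',u,z)=(z'',u+u',z).
\]
The product is defined because $U_{z'}=U_z$. As $h$ is a submersion on $M^\circ$, this is a Hausdorff real analytic Lie groupoid of dimension $16+7+7=30$. Its orbits are the nonzero leaves of $\cL_{OH}$.

We attach the group $\R^{14}$ over the origin by means of a rescaled chart, in the spirit of Connes' tangent groupoid \cite{C94}. Fix $\Theta$ as in Proposition~\ref{poly}, and define the polynomial maps
\[
\delta=\det(\Theta^T\Theta),\qquad\Lambda=\operatorname{adj}(\Theta^T\Theta)\,\Theta^T .
\]
Then $\delta>0$ on $M^\circ$, $\Lambda\Theta=\delta\cdot1_{14}$, and $\delta$ and $\Lambda$ vanish at the origin.

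For $(z,\xi)\in\OO^2\times\R^{14}$ define $w,k,z'\in\OO^2$ and $u\in\R^{14}$ by
\begin{equation}\label{chart}
(w,u)=\delta(z)^2\,\Theta(z)\xi,\qquad k=\frac{w-|w|^2z}{1+|z|^2|w|^2},\qquad z'=z+2|z|^2k .
\end{equation}
These are real analytic functions on all of $\OO^2\times\R^{14}$.

\begin{lemma}\label{embedding}
The map $\Phi(z,\xi)=(z',u,z)$ is a real analytic diffeomorphism from $M^\circ\times\R^{14}$ onto the open set $\{z'\ne-z\}$ in $\cK^\circ$. Its inverse is given by
\begin{equation}\label{inverse}
k=\frac{z'-z}{2|z|^2},\qquad w=\frac{k+|k|^2z}{1-|z|^2|k|^2},\qquad\xi=\delta(z)^{-3}\Lambda(z)(w,u).
\end{equation}
\end{lemma}

\begin{proof}
For $z\neq0$, the map $\xi\mapsto(w,u)$ is an isomorphism onto $V_z\oplus U_z$, and the last formula in \eqref{inverse} inverts it. The leaf through $z$ is the sphere of radius $|z|$ in $\R z\oplus V_z$. The map
\[
w\longmapsto z'=\frac{(1-|z|^2|w|^2)\,z+2|z|^2w}{1+|z|^2|w|^2}
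\]
is the inverse of a stereographic projection of this sphere from $-z$. Since $w\perp z$, we have $|k|^2=|w|^2/(1+|z|^2|w|^2)$, which gives the formula for $w$.
\end{proof}

\begin{deff}
The manifold $\cK$ is obtained by gluing $\OO^2\times\R^{14}$ to $\cK^\circ$ along $\Phi$. As a groupoid over $\OO^2$, it is the disjoint union of $\cK^\circ$ and the additive group $\{0\}\times\R^{14}$.
\end{deff}

\begin{lemma}\label{analytic}
Multiplication and inversion in $\cK$ are real analytic.
\end{lemma}

\begin{proof}
Only arrows over the origin need attention. Composable pairs near them have coordinates $(z,\xi,\xi')$: the two arrows are $g=(z,\xi)$ and $g'=(z',\xi')$, with $z'$ given by \eqref{chart}. We compute, componentwise, in the ring of real analytic germs at an arbitrary point $(0,\xi_0,\xi_0')$. We abbreviate $\delta(z),\Theta(z),\Lambda(z)$ to $\delta,\Theta,\Lambda$.

By \eqref{chart}, $w$ is divisible by $\delta^2$. Hence $k\equiv w\pmod{\delta^4}$ and $z'\equiv z\pmod{\delta^2}$. It follows that $p(z')\equiv p(z)\pmod{\delta^2}$ for every polynomial $p$. In particular $\delta(z')=\delta\cdot(1+\delta r)$ for some germ $r$. So $\delta(z')$ and $\delta$ generate the same ideal, and
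\begin{equation}\label{congruence}
\delta(z')^2\,\Theta(z')\equiv\delta^2\,\Theta\pmod{\delta^3}.
\end{equation}
Let $w',u',k'$ be the quantities \eqref{chart} for $g'$. By \eqref{congruence}, $(w',u')\equiv\delta^2\Theta\xi'\pmod{\delta^3}$. As before, $k'\equiv w'\pmod{\delta^4}$.

Since $|z'|=|z|$, the target of $g'g$ is $z+2|z|^2k''$ with $k''=k+k'$. The germ
\[
w''=\frac{k''+|k''|^2z}{1-|z|^2|k''|^2}
\]
is analytic and congruent to $w+w'$ modulo $\delta^4$. Therefore
\[
(w'',u+u')=\delta^2\,\Theta\,(\xi+\xi')+\delta^3R
\]
for an analytic germ $R$. For small $z\neq0$, Lemma~\ref{embedding} shows that $g'g$ lies in the chart and equals
\[
\bigl(z,\ \xi+\xi'+\Lambda(z)R\bigr).
\]
This formula also holds for $z=0$, because $\Lambda(0)=0$. So multiplication is analytic.

For $z\neq0$ the inverse of $g$ has source $z'$, and its data are $-k$ and $-u$. Let $w^-$ be obtained from $z'$ and $-k$ by the second formula in \eqref{inverse}. It is analytic and congruent to $-w$ modulo $\delta^4$. By \eqref{congruence},
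\[
(w^-,-u)=-\delta(z')^2\,\Theta(z')\,\xi+\delta(z')^3R^-
\]
with $R^-$ analytic. Hence $g^{-1}=(z',-\xi+\Lambda(z')R^-)$, and this again holds for $z=0$ as well.
\end{proof}

\begin{prop}\label{isgroupoid}
$\cK\Rightarrow\OO^2$ is a Hausdorff real analytic Lie groupoid of dimension $30$ with orbits $\cL_{OH}$.
\end{prop}

\begin{proof}
The space $\cK$ is the union of two open Hausdorff real analytic manifolds of dimension $30$. In the chart $\OO^2\times\R^{14}$, the source is $(z,\xi)\mapsto z$, the target is $(z,\xi)\mapsto z'$, and the units are the points $(z,0)$. So these maps are analytic and the source is a submersion.

If two points of $\cK$ do not lie in a common one of the two open pieces, then exactly one of them has source $0$. The source map separates them, so $\cK$ is Hausdorff.

Multiplication and inversion are analytic by Lemma~\ref{analytic}. The target is the composite of inversion and source, and hence is a submersion too. The orbits are those of $\cK^\circ$ together with the origin.
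\end{proof}

\subsection{The induced Lie algebroid}

The Lie algebroid of $\cK$ is the kernel of the differential of the source along the units, with the bracket of right-invariant vector fields. It has the global frame $e_i=\partial/\partial\xi^i$, $i=1,\dots,14$. Let $\theta_i=(w_i,u_i)$ be the $i$-th column of $\delta^2\Theta$, and write $D_v$ for the componentwise derivative along $v$.

\begin{prop}\label{algebroid}
The anchor and the bracket are given by $\rho(e_i)=\rho_i:=2|z|^2w_i$ and $[e_i,e_j]=\sum_lc_{ij}^le_l$, where
\[
(c_{ij}^l)_{l=1}^{14}=\delta^{-3}\Lambda\,\bigl(D_{\rho_i}\theta_j-D_{\rho_j}\theta_i\bigr).
\]
Both $\rho_i$ and $c_{ij}^l$ are polynomial.
\end{prop}

\begin{proof}
The Lie algebroid of $\cK^\circ$ has fibers $V_z\oplus U_z$. The right-invariant extension of a section $(v,u)$ takes the value $(v(z'),u(z'),0)$ at an arrow with target $z'$. So the anchor is $(v,u)\mapsto v$, and
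\[
[(v,u),(\tilde v,\tilde u)]=(D_v\tilde v-D_{\tilde v}v,\ D_v\tilde u-D_{\tilde v}u).
\]
Differentiating \eqref{chart} at $\xi=0$ identifies $e_i$ with $(2|z|^2w_i,u_i)$. Since $|z|^2$ is constant on the leaves, we obtain
\[
\sum_lc_{ij}^l\theta_l=D_{\rho_i}\theta_j-D_{\rho_j}\theta_i
\]
on $M^\circ$. Applying $\Lambda$ gives the stated formula. The polynomial $\rho_i$ is divisible by $\delta^2$, and each partial derivative of $\theta_j$ is divisible by $\delta$. Hence the $c_{ij}^l$ are polynomial, and the formulas extend to the origin by continuity.
\end{proof}

Propositions~\ref{isgroupoid} and~\ref{algebroid} prove Theorem~\ref{upper}.

\begin{rem}
The module generated by $\rho_1,\dots,\rho_{14}$ agrees with $\cF_{OH}$ away from the origin. It is strictly smaller than $\cF_{OH}$, which needs $16$ generators at the origin \cite{NS24}. The groupoid $\cG$ of \cite{NS24} is given by closed formulas and is $\mathrm G_2$-equivariant. By contrast, we obtain $\Theta$ from an existence proof, and we do not claim that it can be chosen equivariant.
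\end{rem}

\section{$\cL_{OH}$ and module singular Riemannian foliations}\label{srf}

\subsection{Linearization on slices}

Let $(M,g,\cF)$ be a smooth module SRF, and work on an open set where $\cF$ has generators $Z_1,\dots,Z_N$. By \cite[\S3]{NS22} there are $1$-forms $\omega_a^b$ with
\[
g(\nabla_vZ_a,v)=\sum_b\omega_a^b(v)\,g(Z_b,v)
\]
for all tangent vectors $v$, where $\nabla$ is the Levi-Civita connection. As in \cite{KS19,NS22}, let $E$ be the trivial bundle with frame $e_1,\dots,e_N$, anchor $\rho(e_a)=Z_a$ and connection $\nabla e_a=\sum_b\omega_a^b\otimes e_b$. The condition above becomes
\begin{equation}\label{skew}
g\bigl((\nabla_v\rho)e,\,w\bigr)=-g\bigl((\nabla_w\rho)e,\,v\bigr)
\end{equation}
for all $e\in E$ and all tangent vectors $v,w$ at the same point.

A Killing field restricts to a Jacobi field along every geodesic. The next lemma is the corresponding statement for module SRFs.

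\begin{lemma}\label{jacobi}
Let $c$ be a geodesic that starts orthogonally to a leaf, and let $e(t)$ be a parallel section of $E$ along $c$. Then $J(t)=\rho(e(t))$ is a Jacobi field.
\end{lemma}

\begin{proof}
Let $Y$ be a Jacobi field along a compact segment of $c$, and let $c_s$ be a variation through geodesics with variation field $Y$. Define $\mu(s,t)\in E^*_{c_s(t)}$ by
\[
\mu(s,t)=g\bigl(\rho(\cdot),\dot c_s(t)\bigr).
\]
Equation \eqref{skew} and the geodesic equation give $\nabla_t\mu=0$. By hypothesis $\mu(0,0)=0$, so $\mu(0,t)=0$ for all $t$.

The commutator of $\nabla_t$ and $\nabla_s$ is a curvature term, linear in $\mu$. Thus $\nabla_t\nabla_s\mu=0$ at $s=0$, and the pairing of $\nabla_s\mu|_{s=0}$ with $e(t)$ is constant in $t$. By \eqref{skew}, this pairing equals
\[
g\bigl((\nabla_Y\rho)e,\dot c\bigr)+g(J,Y')=-g(J',Y)+g(J,Y').
\]
Differentiate in $t$ and use the Jacobi equation for $Y$. This gives
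\[
g\bigl(J''+R(J,\dot c)\dot c,\,Y\bigr)=0,
\]
where $R$ is the Riemann tensor. The value of $Y$ at any given time is arbitrary, so $J$ is a Jacobi field.
\end{proof}

The use of exponential maps for linearization has precedents in Molino's homothety lemma \cite{M88} and in the work of del Hoyo and Fernandes on Riemannian groupoids \cite{HF18}. Lemma~\ref{jacobi} lets us apply it to the module itself.

\begin{proof}[\bf Proof of Theorem~\ref{linear}]
Let $T=\rho(E_q)$, so that $\nu=T^\perp$. Let $S$ be the image under $\exp_q$ of a small ball in $\nu$. The pullback of $\cF$ to $S$ is generated by the restrictions of those elements of $\cF$ that are tangent to $S$.

For $e\in\ker\rho_q$ define $A_ev=(\nabla_v\rho)e$. By \eqref{skew}, $A_e$ is a skew endomorphism of $T_qM$. Extend $e$ to a section $\hat e$ with $\nabla\hat e=0$ at $q$. Since $\rho(\hat e)$ vanishes at $q$, every $Y\in\cF$ satisfies
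\[
A_eY(q)=[Y,\rho(\hat e)](q)\in T .
\]
So $A_e$ preserves $T$, and therefore also $\nu$.

For $e\in E_q$, let $\tilde e$ be the smooth section of $E|_S$ obtained by parallel transport along the geodesics $t\mapsto\exp_q(tv)$, $v\in\nu$. Suppose that $e\in\ker\rho_q$. By Lemma~\ref{jacobi}, $\rho(\tilde e)$ restricts along each such geodesic to the Jacobi field with $J(0)=0$ and $J'(0)=A_ev$. Hence
\[
\rho(\tilde e)(\exp_qv)=(d\exp_q)_v(A_ev).
\]
In other words, $\rho(\tilde e)$ is tangent to $S$ and corresponds to the linear vector field $v\mapsto A_ev$.

Choose a basis $f_1,\dots,f_N$ of $E_q$ whose first $r$ elements span $\ker\rho_q$. The $\tilde f_a$ form a frame of $E|_S$. After shrinking $S$, the vectors $\rho(\tilde f_a)$ with $a>r$ are independent modulo $TS$ at every point, since this is so at $q$. A combination $\sum_a\lambda^a\rho(\tilde f_a)$ is therefore tangent to $S$ exactly when $\lambda^a=0$ for all $a>r$. Thus the pullback of $\cF$ is generated by the linear vector fields in
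\[
\mathfrak k=\{A_e|_\nu\colon e\in\ker\rho_q\}\subset\mathfrak{so}(\nu).
\]

The linear part at $0$ of any element of this module lies in $\mathfrak k$. Applying this to the bracket of two generators shows that $\mathfrak k$ is a Lie subalgebra.
\end{proof}

\subsection{Smooth counterexamples}

\begin{proof}[\bf Proof of Theorem~\ref{counter}]
Suppose that $(\OO^2,\cF_0)$ is Hausdorff Morita equivalent to $(M,\cF)$, where $(M,g,\cF)$ is a module SRF. By \cite{GZ19}, the foliations induced on small slices through points of corresponding leaves are isomorphic. A slice through the origin of $\OO^2$ is an open neighborhood of it. Theorem~\ref{linear} therefore identifies the germ of $\cF_0$ at the origin with the germ of the foliation generated by a Lie algebra $\mathfrak k$ of linear vector fields.

Since $\cF_0$ is nonzero near the origin, $\mathfrak k\neq0$. So some $Z\in\cF_0$ has a nonzero linear part $A$ at the origin. By \eqref{normal}, $\la P_cz,Z(z)\ra=0$ for all $c$ and $z$. The quadratic terms of this identity give $\la P_cz,Az\ra=0$. Thus $z\mapsto Az$ is a nonzero linear vector field tangent to $\cL_{OH}$. But every linear vector field tangent to $\cL_{OH}$ is zero \cite[Lemma~4.19]{NS24}, a contradiction.
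\end{proof}

Theorem~\ref{linear} also gives a general obstruction. The \emph{infinitesimal foliation} of a singular Riemannian foliation at $q$ is obtained by pulling back to $\nu$ the components of the intersections of the leaves with a small normal slice, and extending by dilations \cite{M88}. It is \emph{homogeneous} if its leaves are the orbits of a connected Lie subgroup of $\mathrm O(\nu)$.

\begin{cor}
If the leaves of a singular Riemannian foliation are those of a smooth module SRF, then all its infinitesimal foliations are homogeneous.
\end{cor}

\begin{proof}
In the ball of Theorem~\ref{linear}, the leaves of the pullback module are the orbits of the connected Lie subgroup with Lie algebra $\mathfrak k$. This group commutes with dilations.
\end{proof}

By \cite[Theorem~E]{MSS26}, a singular Riemannian foliation whose infinitesimal foliations all have closed leaves is the leaf decomposition of a singular foliation in the module sense. Whenever one of its infinitesimal foliations is not homogeneous, it therefore gives a negative answer to the Question in the smooth setting.

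\end{document}
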